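\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\bH}{\mathbf H}
\newcommand{\fh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\spn}{\mathrm{spn}^+}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Local zeta functions enumerating subforms]{Local zeta functions enumerating subforms: rationality and accumulating poles}
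\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the series counting isometry classes of sublattices of $p$-power index in a positive definite lattice, introduced by Kim, Lee and Lee. We show that in general it is not a rational function of $p^{-s}$. For every lattice of sufficiently large rank, it has infinitely many real poles for a positive proportion of primes. For the sum of $n$ squares it is always rational if $n\le8$, and has infinitely many real poles for all but finitely many $p$ if $n\ge9$. For primes that split in a suitable number field, we characterize rationality in terms of the failures of the local--global principle for representations of quadratic forms.
\end{abstract}
\maketitle

\section{Introduction}

Dirichlet series that count lattices usually have rational local factors. Grunewald, Segal and Smith \cite{GSS} deduced this for subgroups of nilpotent groups from a theorem of Denef \cite{Den}. Hrushovski, Martin and Rideau \cite{HMR} extended it to counts up to any $p$-adically definable equivalence relation. Recent explicit examples in quadratic and symplectic spaces can be found in \cite{BT,SV}.

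Kim, Lee and Lee \cite{KLL} introduced the zeta functions counting the finite index sublattices of a quadratic lattice up to isometry. They computed them for positive definite binary lattices of fundamental discriminant, obtained rational local factors \cite[Section 7]{KLL}, and asked whether such formulas can be found in any rank. This article shows that the local factors change their nature in higher rank. Rationality can fail in every rank from five on, and in large rank it fails for every positive definite lattice.

The cause is the difference between local and global isometry. A form represented by the genus of a lattice need not be represented by the lattice. In codimension at least three, this difference is controlled by the work of Ellenberg and Venkatesh \cite{EV} and of Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite{ELMW}. We carry that control over to codimension zero, and find that the poles of the local factors record how the obstructions meet each other.

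\subsection{Main Results}

Let $L$ be a $\Z$-lattice of rank $n\ge3$ on a positive definite quadratic space $V$ over $\Q$. Let $a_m(L)$ and $a_m^+(L)$ be the numbers of sublattices of index $m$ up to $O(V)$ and up to $O^+(V)$, and put
\[
\zeta^{\mathrm{GL}}_{L,p}(s)=\sum_{i\ge0}a_{p^i}(L)p^{-is},\qquad
\zeta^{\SL}_{L,p}(s)=\sum_{i\ge0}a^+_{p^i}(L)p^{-is}.
\]
All our results hold for both series. We fix one of them, call it $\zeta_{L,p}$, and write $G$ for the corresponding group $O(V)$ or $O^+(V)$. Lattices in the same $G$-orbit are called \emph{equivalent}.

We say that $\zeta_{L,p}$ has \emph{poles accumulating at $\alpha$} if it continues meromorphically to $\Re(s)>\alpha$ and has there an infinite sequence of real poles tending to $\alpha$. A solution of a linear differential equation with polynomial coefficients has only finitely many singularities. Such a series is therefore neither rational nor algebraic in $p^{-s}$, and its coefficients satisfy no linear recurrence, even with polynomial coefficients.

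\begin{thm}\label{thm:large}
There is an absolute constant $n_0$ with the following property. If $L$ is any positive definite lattice of rank $n\ge n_0$, then $\zeta_{L,p}$ has accumulating poles for all $p$ in a set of primes of positive density.
\end{thm}

For some familiar lattices we can treat almost all primes and locate the threshold exactly. Write $I_n$ for the lattice of $x_1^2+\dots+x_n^2$, and $L^\#$ for the dual of $L$.

\begin{thm}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item If $3\le n\le8$, then $\zeta_{I_n,p}$ is rational in $p^{-s}$ for every $p$. If $n\ge9$, it has poles accumulating at $n-3$ for all but finitely many $p$.
\item Let $L$ be an even lattice of rank $n\ge5$ with no vector of norm $2$, such that $L^\#/L$ can be generated by $n-4$ elements. Then $\zeta_{L,p}$ has poles accumulating at $n-3$ for all but finitely many $p$.
\item If $n\in\{3,4\}$ and the genus of $L$ is a single proper spinor genus, then $\zeta_{L,p}$ is rational in $p^{-s}$ for all but finitely many $p$.
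\end{enumerate}
\end{thm}

Part (2) applies to the Leech lattice. It also applies to $4\sum x_i^2+2\sum x_ix_{i+1}$ in any number $n\ge5$ of variables, since the Gram matrix has all eigenvalues greater than $2$ and an $(n-1)$-minor equal to $1$.

To state the general criterion, call a subspace $W\subseteq V\otimes\overline\Q$ \emph{special} if it is nondegenerate, $\dim W\ge3$, and its distinct Galois conjugates are mutually orthogonal. If $E$ is its field of definition, the group
\[
\bH_W=\operatorname{Res}_{E/\Q}\Spin(W)
\]
acts on $V$, trivially on the vectors orthogonal to all conjugates of $W$. Its adelic points act on lattices, and $\spn(L)=O^+(V)\bH_V(\A)L$ is the proper spinor genus.

For $M\in\spn(L)$, we call $W$ \emph{exceptional for $M$} if no lattice in $\bH_W(\A)M$ is equivalent to $L$. The space $V$ is never exceptional. The basic example is $W=\Lambda^\perp$, where $\Lambda\subseteq M$ has rank at most $n-3$ and is not represented by $L$. A \emph{crossing} of $L$ is a pair $W\ne W'$ of maximal exceptional subspaces for the same $M$ with $\dim(W\cap W')\ge3$.

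\begin{thm}\label{thm:criterion}
For every $L$ there is a number field $F$ such that the following holds for all sufficiently large primes $p$ that split completely in $F$.
\begin{enumerate}
\item If $L$ has no crossing, then $\zeta_{L,p}$ is rational in $p^{-s}$.
\item If $L$ has a crossing, then $\zeta_{L,p}$ has poles accumulating at $d-2$, where $d$ is the largest dimension of a subspace occurring in a crossing.
\end{enumerate}
\end{thm}

\begin{rmk}
Whenever poles accumulate, the global zeta function of \cite{KLL} is not a finite linear combination of Euler products with rational local factors. In particular, it is not a finite combination of products and quotients of automorphic $L$-functions. We do not compute $n_0$ or the finite sets of excluded primes, and we do not treat indefinite lattices.
\end{rmk}

\subsection{Organization and methodology}

Section \ref{sec:prelim} reduces the problem to counting the lattices that $L$ fails to represent. In Section \ref{sec:tubes} we attach to each lattice a \emph{tube}, which has a width and a length. Tubes of fixed width are walks in a finite graph, so each width contributes a rational function. Section \ref{sec:wide} uses unipotent dynamics to show that a wide unrepresented tube must follow exceptional subspaces. Section \ref{sec:examples} constructs crossings.

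The theorems are proved in Section \ref{sec:analytic}. At a crossing, a tube can switch from one exceptional subspace to another. This raises the growth rate of the walks by a positive amount that tends to zero as the width increases. A positivity argument shows that the resulting poles do not cancel.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and terminologies}

We use \cite{OM} for standard facts. Write $B$ for the bilinear form and $Q(v)=B(v,v)$, and scale so that $B(L,L)=\Z$. A lattice $K$ is \emph{integral} if $B$ takes integral values on it. Unless stated otherwise, $p>n+1$ and $p\nmid\det L$. A prime is \emph{large} if it exceeds a bound depending only on $L$. We put $x=p^{-s}$.

We identify a $\Z_p$-lattice on $V_p$ with the $\Z$-lattice that has this completion at $p$ and agrees with $L$ at all other primes. Two such lattices are equivalent exactly when they lie in one orbit of
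\[
\Gamma=\{\sigma\in G:\sigma L[1/p]=L[1/p]\}.
\]
Their stabilizers in $\Gamma$ are finite, of order prime to $p$. Since class numbers are finite, $\Gamma$ has finitely many orbits on each $\Z_p$-isometry class.

Let $\cX$ be the set of unimodular lattices on $V_p$. Maximal integral lattices on a $p$-adic space are isometric, so every integral lattice in $V_p$, of any rank, lies in a member of $\cX$. The corresponding statement holds in the orthogonal complement of a hyperbolic plane or of a unimodular sublattice. By strong approximation, every proper class in $\spn(L)$ meets $\cX$.

For an isotropic vector $f$ and $u\perp f$, the Eichler transformation is
\[
\eta(f,u)v=v+B(v,f)u-B(v,u)f-\tfrac12Q(u)B(v,f)f.
\]
It is additive in $u$ and depends only on $u$ modulo $\Q_pf$.

\subsection{Two results from homogeneous dynamics}

The first is Ratner's orbit closure theorem \cite{Rat}, in the arithmetic form of Tomanov \cite{Tom}.

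\begin{thm}\label{thm:ratner}
Let $\Gamma^+=\Gamma\cap O^+(V)$, a lattice in $\SO_V(\mathbb R\times\Q_p)$, and let $\mathcal U\subseteq\SO_V(\Q_p)$ be a one-parameter unipotent subgroup. There are a connected $\Q$-subgroup $\mathbf P\subseteq\SO_V$ and a finite index subgroup $P\supseteq\mathcal U$ of $\mathbf P(\mathbb R\times\Q_p)$ such that $\overline{\Gamma^+\mathcal U}=\Gamma^+P$.
\end{thm}

In the second, brackets denote images in $\SL_n(\Q)\backslash\SL_n(\A)$, and all homomorphisms are defined over $\Q$ and have finite kernel.

\begin{thm}\label{thm:elmw}
Let $\mathbf G$ be an anisotropic simply connected semisimple $\Q$-group, let $\rho:\mathbf G\to\SL_n$, and let $\mathcal O\subseteq[\rho(\mathbf G(\A))]$ be nonempty and open. There are finitely many proper connected $\Q$-subgroups of $\rho(\mathbf G)$ with the following property. If $\bH$ is simply connected and semisimple, $\iota:\bH\to\rho(\mathbf G)$, and $[\iota(\bH(\A))]$ misses $\mathcal O$, then $\iota(\bH)$ lies in one of them.
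\end{thm}

This is \cite[Theorem 1.1]{ELMW} with $g=1$, applied to a nonnegative test function supported in $\mathcal O$. That theorem bounds the height of the Lie algebra of a proper intermediate group, and only finitely many have bounded height. It requires no splitting condition, which is essential here because $p$ will vary.

\subsection{A first step to enumerate $\zeta_{L,p}$}

Define $i(K)$ by $\det K=p^{2i(K)}\det L$. For a $\Gamma$-invariant set $\cK$ of integral lattices on $V_p$, put
\[
\Phi(\cK)=\sum_{K\in\Gamma\backslash\cK}x^{i(K)}.
\]
The \emph{mass} of a $\Gamma$-set counts each orbit with weight the reciprocal of the order of its stabilizer. As in \cite[Section 2.4]{KLL}, we use Burnside's lemma: the number of orbits of objects $K$ is the mass of the pairs $(K,\sigma)$ with $\sigma\in\Gamma$ and $\sigma K=K$.

Call an integral lattice \emph{missed} if no lattice in $\Gamma L$ contains it. Then
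\begin{equation}\label{eq:first}
\zeta_{L,p}=\Phi(\text{integral lattices})-\Phi(\text{missed lattices}).
\end{equation}
The \emph{center} of $K$ is $c(K)=\sum_{j\in\Z}(p^{-j}K\cap p^jK^\#)$. It is obtained by multiplying each $p^a$-modular Jordan component by $p^{-\lfloor a/2\rfloor}$.

\begin{lem}\label{lem:denef}
Suppose that for each $M$, the bases of the lattices $K\in\cK$ with $c(K)=M$ form a set definable with parameters in the field $\Q_p$. Then $\Phi(\cK)$ is rational. This holds for every prime $p$. In particular, if the genus of $L$ is a single proper class, then $\zeta_{L,p}$ is rational for every $p$.
\end{lem}

\begin{proof}
There are finitely many orbits of centers. By Burnside's lemma, it suffices to sum $x^{i(K)}$ over the $K\in\cK$ with a given center $M$ that are fixed by a given $\sigma$. Up to a monomial factor, this sum is the integral of $|\det g|_p^{s-n}$ over a definable subset of $\operatorname{End}(M)$. Such integrals are rational in $p^{-s}$ by \cite{Den}. For the last assertion, let $\cK$ consist of the lattices that embed isometrically in $L_p$.
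\end{proof}

\section{Calculating local zeta functions -- tubes of fixed width}\label{sec:tubes}

\subsection{Balls and tubes}

An integral lattice $K$ on $V_p$ has an orthogonal basis whose norms have valuations $a_1\le\dots\le a_n=a$, the \emph{exponents} of $K$. Its \emph{top space} is
\[
\overline K=K^\#/(K^\#\cap p^{1-a}K),\quad\text{with the form }p^aQ\bmod p.
\]
This space is nondegenerate, and its dimension is the multiplicity of $a$. We have
\begin{equation}\label{eq:isotropic}
a\ge1,\ K\subseteq M\in\cX\ \Longrightarrow\ \text{the image of $M$ in $\overline K$ is totally isotropic.}
\end{equation}

Call $K$ a \emph{tube} if $\overline K$ is isotropic. Its \emph{width} is $b=a_{n-2}$ and its \emph{length} is $a-b$. A \emph{ball} is a tube of length $0$. The names come from the ternary case, where the unimodular overlattices fill a neighborhood of a path in the Bruhat--Tits tree; compare \cite{Are}.

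If $\overline K$ is anisotropic, let $K^+=K+p^{a-1}K^\#$. This transformation, of the kind used by Watson \cite{Wat}, divides the top Jordan component by $p$. By \eqref{eq:isotropic}, $K^+$ and $K$ lie in the same members of $\cX$. Hence $K^+$ is integral and $c(K^+)=c(K)$. Iterating, we reach a tube $\widehat K$, the \emph{hull} of $K$. It is missed if and only if $K$ is.

A \emph{frame} consists of isotropic vectors $e,f$ with $B(e,f)=1$ and an integral lattice $J$ on $\{e,f\}^\perp$. If $b$ is the largest exponent of $J$, then for $j\le j'$ the lattice
\[
K[j,j']=J\perp\langle p^{b-j}e,\,p^{j'}f\rangle
\]
is a tube of width $b$ and length $j'-j$. Every tube has this form. Write $K[j]=K[j,j]$, and $\eta_u=\eta(f,u)$ for $u\in\Q_pJ$. A direct calculation gives
\begin{equation}\label{eq:eta}
\eta_ue=e+u-\tfrac12Q(u)f,\qquad \eta_uK[j]=K[j]\iff u\in p^jJ^\#.
\end{equation}
Taking sums and differences for $\pm u$ shows that
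\begin{equation}\label{eq:span}
\text{the vectors $\eta_ue$, $u\in J^\#$, span }K[0]^\#=J^\#\perp\langle e,p^{-b}f\rangle.
\end{equation}

The tube $K[j,j']$ is the intersection of $K[j],K[j+1],\dots,K[j']$, which we call \emph{its balls}. Two balls $K,K'$ are \emph{adjacent} if they are the balls of a tube of length one. The \emph{direction} of $K'$ at $K$ is the image of $p(K\cap K')^\#$ in $\overline K$, an isotropic line. At $K[0]$, the directions of $K[1]$ and $K[-1]$ are spanned by $e$ and $p^{-b}f$.

\begin{lem}\label{lem:tubes}
\leavevmode
\begin{enumerate}
\item The sequence of balls of a tube is independent of the frame, up to reversal. A tube is missed if and only if all its balls are missed.
\item A sequence of successively adjacent balls comes from a tube if and only if, at each interior ball, the directions of its two neighbors are not orthogonal.
\item For $\ell\ge1$, the prolongations of $K[-\ell,0]$ by $N$ balls beyond $K[0]$ are the distinct tubes $\eta_uK[-\ell,N]$, $u\in J^\#/p^NJ^\#$.
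\item $\widehat K$ is the intersection of the members of $\cX$ containing $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\ell\ge1$ the top space of $K[0,\ell]$ is a hyperbolic plane. The preimages of its two isotropic lines are $K[1,\ell]^\#$ and $K[0,\ell-1]^\#$. These two shorter tubes are therefore canonical, and by \eqref{eq:isotropic} any $M\in\cX$ containing $K[0,\ell]$ contains one of them. Now use induction.

(2), (3) The condition is necessary by the description of the directions. Let $K'$ be adjacent to $K[0]$, with direction not orthogonal to that of $K[-1]$. Then $(K[0]\cap K')^\#=K[0]^\#+\Z_pp^{-1}e'$ for an isotropic $e'\in K[0]^\#$ with $B(e',f)=1$. Such a vector is $\eta_ue$ for some $u\in J^\#$, so $K'=\eta_uK[1]$. By \eqref{eq:eta}, $\eta_u$ fixes all $K[j]$ with $j\le0$. This proves (2) by induction, and shows that there are $p^{n-2}$ prolongations by one ball. The tubes listed in (3) are distinct by \eqref{eq:eta}, and there are $p^{N(n-2)}$ of them, so the list is complete.

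(4) It suffices to treat a ball $K[0]$. Choose a unimodular $J^0\supseteq J$ on $\Q_pJ$. For $u\in J^\#$, the lattices $\eta_u(J^0\perp\langle e,f\rangle)$ contain $K[0]$. Their sum is $K[0]^\#$ by \eqref{eq:span}, so their intersection is $K[0]$.
\end{proof}

\subsection{Summing over lattices with a given hull}

For a tube $K$ fixed by $\sigma\in\Gamma$, put
\[
w_{K,\sigma}(x)=\sum_{\widehat{K'}=K,\ \sigma K'=K'}x^{i(K')-i(K)}.
\]
Also put $w_0=1$ and $w_\nu=(1-p^{\nu-2}x)/(1-p^{\nu-1}x)$ for $\nu>0$.

\begin{lem}\label{lem:weights}
The $w_{K,\sigma}$ form a finite set of rational functions. Suppose that $K$ has length at least $2$. If $\sigma$ reverses its sequence of balls, then $w_{K,\sigma}$ depends only on $\sigma$. Otherwise $w_{K,\sigma}=w_\nu$, where $\nu=\dim\ker(\sigma-\epsilon)$ if $\sigma$ acts on $\overline K$ as $\epsilon=\pm1$, and $\nu=0$ if it does not act as $\pm1$.
\end{lem}

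\begin{proof}
Call $K'$ a child of an integral lattice $K$ if $(K')^+=K$. Its largest exponent $a'$ is $a+1$ or $a+2$. Through $K'\mapsto pK'^\#/pK^\#$, the children with given $a'$ correspond to the nonzero subspaces of $(K^\#\cap p^{2-a'}K)/pK^\#$ on which $p^{a'-2}Q$ is anisotropic. The dimension of the subspace is $i(K')-i(K)$.

Since $\sigma$ has order prime to $p$, it acts semisimply modulo $p$ and preserves a Jordan splitting. Let the type of $(K,\sigma)$ consist of the characteristic polynomial of $\sigma$ and the isomorphism classes of the reductions of the $p^a$- and $p^{a-1}$-modular components, as quadratic spaces with a $\sigma$-action. There are finitely many types. For a child, these two spaces are the chosen subspace and either $\overline K$ or $0$. So the number of $\sigma$-stable children of each type and index depends only on the type of $(K,\sigma)$. The generating functions of $\sigma$-stable descendants therefore satisfy a finite linear system $w=1+P(x)w$, where $P$ is a polynomial matrix with $P(0)=0$. Hence they are rational.

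If the length is at least $2$, every descendant is reached by repeatedly choosing a non-isotropic line, and the line is $\sigma$-stable exactly when $\sigma$ acts on it by $\pm1$. If $\sigma$ acts on the plane $\overline K$ as $\epsilon$, there are $(p-1)p^{\nu-2}$ choices at the first step and $p^{\nu-1}$ at each later step. This gives $w_\nu$. If $\sigma$ preserves both isotropic lines and is not $\pm1$, there is no choice. If it exchanges them, it acts as a reflection, and the counts depend only on the multiplicities of the eigenvalues $\pm1$ of $\sigma$.
\end{proof}

\subsection{The transfer operators}

For a $\Gamma$-invariant set $\cB$ of balls, let $\Psi(\cB)$ be the series $\Phi$ of the lattices whose hull has all its balls in $\cB$. Let $\cC$ be a $\Gamma$-invariant set of mutually $\Z_p$-isometric balls, and let $i(\cC)$ be their common value of $i$.

A \emph{state} is a triple $(K,\delta,\sigma)$, where $K\in\cC$, $\delta$ is an isotropic line in $\overline K$, and $\sigma\in\Gamma$ fixes $K$ and $\delta$. The real $\Gamma$-invariant functions on states form a finite-dimensional space, with the inner product given by mass. The following symmetric relations define self-adjoint adjacency operators $S$ and $T$ on it.
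\begin{itemize}
\item $S$ joins $(K,\delta,\sigma)$ to $(K',\delta',\sigma)$ if $K$ and $K'$ are adjacent and $\delta,\delta'$ are their directions towards each other.
\item $T$ joins $(K,\delta,\sigma)$ to $(K,\delta',\sigma)$ if $\delta$ and $\delta'$ are not orthogonal.
\end{itemize}
Both relations invert the eigenvalue of $\sigma$ on $\delta$. Label a state by $\nu=\dim\ker(\sigma-\epsilon)$ if this eigenvalue is $\epsilon=\pm1$, and by $\nu=0$ otherwise. Let $1_\nu$ be the indicator function of the label $\nu$, and put
\begin{equation}\label{eq:psi}
\Psi_{\cC,\nu}(x)=\sum_{\ell\ge2}\big\langle T(ST)^{\ell-2}S1_\nu,\,S1_\nu\big\rangle\,x^{i(\cC)+\ell}.
\end{equation}

\begin{prop}\label{prop:fixed}
We have
\begin{equation}\label{eq:decomp}
\Psi(\cC)=\frac12\sum_\nu w_\nu\Psi_{\cC,\nu}+\sum_w wH_{\cC,w}.
\end{equation}
Here $H_{\cC,w}$ sums $x^{i(K)}$, by mass, over the pairs $(K,\sigma)$ with balls in $\cC$ and $w_{K,\sigma}=w$ such that $K$ has length at most $1$ or is reversed by $\sigma$. All these series are rational. For $\nu>0$, the series $\Psi_{\cC,\nu}$ converges for $|x|<p^{2-\nu}$.
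\end{prop}

\begin{proof}
By Burnside's lemma, $\Psi(\cC)$ is the sum by mass of $w_{K,\sigma}x^{i(K)}$. By Lemma \ref{lem:tubes}, the coefficient in \eqref{eq:psi} is the mass of the oriented tubes of length $\ell$ together with an element $\sigma$ of label $\nu$ fixing each ball. Each tube has two orientations, which gives \eqref{eq:decomp}.

The series \eqref{eq:psi} is rational. A pair $(K,\sigma)$ of length at least $2$ with $\sigma$ reversing is determined by $\sigma$, the middle tube of length $2$ or $3$, and an arbitrary $\sigma^2$-stable prolongation of it at one end. These prolongations are again counted by powers of $ST$. Thus $H_{\cC,w}$ is rational.

For $\nu>0$, a $\sigma$-stable prolongation of $K[-\ell,0]$ by one ball gives a vector $\eta_ue$ in the $\nu$-dimensional eigenspace of $K[0]^\#/pK[0]^\#$ that contains $p^{-b}f$. These vectors satisfy $B(\eta_ue,f)=1$ and are distinct modulo the line of $p^{-b}f$. So there are at most $p^{\nu-2}$ of them.
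\end{proof}

\section{Calculating local zeta functions -- tubes of large width}\label{sec:wide}

\subsection{Exceptional subspaces}

The following lemma is a variant of the descriptions of intermediate groups in \cite{EV,ELMW}.

\begin{lem}\label{lem:lie}
Let $\fh\subseteq\so(V)$ be a Lie subalgebra over $\Q$, and let $\Omega\supseteq\overline\Q$ be algebraically closed. There are finitely many nondegenerate $\fh$-stable subspaces $W\subseteq V_\Omega$ with $\dim W\ge3$ and $\so(W)\subseteq\fh_\Omega$. They are defined over $\overline\Q$ and special. Every nondegenerate $U$ with $\dim U\ge3$ and $\so(U)\subseteq\fh_\Omega$ lies in one of them.
\end{lem}

\begin{proof}
If two such subspaces $W,W'$ are not orthogonal, then $0\ne\so(W)W'\subseteq W\cap W'$. Both are irreducible under $\fh_\Omega$, so $W=W'$. The subspaces thus form a finite orthogonal family stable under $\operatorname{Aut}(\Omega)$, which proves the first two assertions.

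Identify $\so(V_\Omega)$ with $\bigwedge^2U\oplus(U\otimes U^\perp)\oplus\bigwedge^2U^\perp$. Decomposing under $\so(U)$ gives
\[
\fh_\Omega=\textstyle\bigwedge^2U\oplus(U\otimes U')\oplus\fh',\qquad U'\subseteq U^\perp,\quad\fh'\subseteq\bigwedge^2U^\perp.
\]
Taking brackets shows that $\fh'U'\subseteq U'$ and $\bigwedge^2U'\subseteq\fh'$. So $W=U\oplus U'$ is stable and $\bigwedge^2W\subseteq\fh_\Omega$. Since $V$ is anisotropic, $\fh$ acts semisimply, and $W$ has a stable complement $W''$. Then $(\bigwedge^2W)W''\subseteq W\cap W''=0$. Hence $W''\perp W$, and $W$ is nondegenerate.
\end{proof}

If $W\subseteq W'$ are special, the action of $\bH_W$ factors through $\bH_{W'}$, because $\bH_W$ is simply connected.

\begin{prop}\label{prop:finite}
Each $M\in\spn(L)$ has finitely many maximal exceptional subspaces.
\end{prop}

\begin{proof}
Suppose not, and let $W_0$ be a special subspace of least dimension containing infinitely many of them. By their maximality, $W_0$ is not exceptional. So the $h$ with $hM$ equivalent to $L$ form a nonempty open subset of $[\bH_{W_0}(\A)]$. This subset misses $[\bH_W(\A)]$ for every exceptional $W\subseteq W_0$.

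By Theorem \ref{thm:elmw}, $\so(W)\subseteq\fh_{\overline\Q}$ for one of finitely many proper $\Q$-subalgebras $\fh$ of $\operatorname{Lie}\bH_{W_0}$. By Lemma \ref{lem:lie}, $W$ lies in one of finitely many special subspaces $W_1$ with $\so(W_1)\subseteq\fh_{\overline\Q}$. The space $W_0$ is $\fh$-stable and meets $W_1$ nontrivially, so $W_1\subseteq W_0$. Moreover $W_1\ne W_0$, since $\fh$ is proper and defined over $\Q$. This contradicts the choice of $W_0$.
\end{proof}

Call $p$ \emph{admissible} if it is large and $\cX\subseteq\spn(L)$. For such $p$, fix an embedding $\overline\Q\subseteq\overline\Q_p$. Let $\cE$ be the set of $\Z_p$-lattices $M_p\cap W^\perp$, where $M\in\cX$ and $W$ is a maximal exceptional subspace for $M$ defined over $\Q_p$. Their ranks lie between $1$ and $n-3$.

\begin{lem}\label{lem:family}
There are a constant $C\ge1$ and a number field $F$, depending only on $L$, with the following properties.
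\begin{enumerate}
\item If $p$ is admissible, each $M\in\cX$ contains at most $C$ members of $\cE$. These members, and the sum of any two of them, are unimodular.
\item If $p$ is large and splits completely in $F$, then $p$ is admissible. The members of $\cE$ contained in $M\in\cX$ are then exactly the $M_p\cap W^\perp$ with $W$ maximal exceptional for $M$. In particular, all members of $\cE$ are missed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Proposition \ref{prop:finite}, there are finitely many pairs $(M,W)$ up to proper isometry. For large $p$ we therefore have $M_p=\Lambda\perp(M_p\cap W)$, where $\Lambda=M_p\cap W^\perp$. For each pair choose a self-adjoint endomorphism $\tau$ of the $\Z$-lattice $M$ having $W$ as an eigenspace. One can take an integer multiple of the trace from $E$ to $\Q$ of $\theta\pi_W$, where $\theta\ne0$ generates $E$ and $\pi_W$ is the orthogonal projection. In particular, $E$ is totally real.

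If $M'\in\cX$ contains $\Lambda$, then $M'_p=\Lambda\perp(M'_p\cap W)$, so $\tau$ also preserves $M'$. A lattice in the genus has boundedly many self-adjoint endomorphisms with $\operatorname{tr}\tau^2$ bounded. This gives $C$. It also shows that the triples $(M',W,W')$ arising from two members contained in $M'$ lie in a finite set of isometry classes independent of $p$. The space $W^\perp+W'^\perp$ is defined over a totally real field, so it is nondegenerate. Hence the sum of the two members is unimodular for large $p$.

(2) The spinor norm embeds
\[
\SO_W(\A_E)\big/\SO_W(E)\,\Spin_W(\A_E)\operatorname{Stab}(M)
\]
in a quotient of a ray class group of $E$; see \cite[\S\S101--102]{OM}. Let $F$ be a Galois number field containing the corresponding class fields for all pairs $(M,W)$ and for $(L,V)$. If $p$ splits completely in $F$, every $W$ is defined over $\Q_p$, and $\SO(W_p)$ has trivial image in this quotient.

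For $(L,V)$ this shows that $p$ is admissible. Any $M'\in\cX$ containing $\Lambda$ lies in $\SO(W_p)M$, hence in $\gamma\bH_W(\A)M$ for some $\gamma\in O^+(V)$ preserving $W$. So $W$ is maximal exceptional for $M'$ too.
\end{proof}

For the rest of this section, $p$ is admissible.

\begin{lem}\label{lem:horocycle}
There is an integer $h_0=h_0(L,p)\ge1$ with the following property. Let $M\in\cX$, let $f\in M_p$ be primitive and isotropic, and let $z\in M_p$ satisfy $z\perp f$ and $\ord_pQ(z)\le1$. If $\eta(f,tz)M$ is missed for all $t\in p^{-h_0}\Z_p$, then $M$ contains some $\Lambda\in\cE$ with $B(\Lambda,f)\subseteq p^2\Z_p$.
\end{lem}

\begin{proof}
There are finitely many $M$ modulo $\Gamma$, and the pairs $(f,z)$ form a compact set. The hypotheses define closed sets decreasing with $h_0$, and the conclusion defines an open set. We may therefore assume that $\eta(f,tz)M$ is missed for all $t\in\Q_p$.

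Apply Theorem \ref{thm:ratner} to this one-parameter group. All lattices in $PM$ are missed. The group $\mathbf P$ is reductive, since $\mathbf P(\mathbb R)$ is compact. The generator of the one-parameter group has image $\langle f,z\rangle$ and a single nontrivial Jordan block, of size $3$. By the Jacobson--Morozov theorem, $\operatorname{Lie}\mathbf P$ contains $\so(U)$ over $\Q_p$ for a nondegenerate ternary space $U\subseteq V_p$ containing $f$.

Lemma \ref{lem:lie} gives a special $W\supseteq U$ with $\SO(W)\subseteq\mathbf P$. Any special subspace containing $U$ is defined over $\Q_p$, because its conjugates over $\Q_p$ also contain $U$. The space $W_p$ is isotropic, so $\Spin(W_p)$ is generated by one-parameter unipotent subgroups. These are divisible, so their images lie in $P$. Strong approximation gives $\bH_W(\A)M=\bH_W(\Q)\Spin(W_p)M$. Thus $W$ is exceptional. A maximal exceptional subspace containing it yields $\Lambda\in\cE$ with $\Lambda\perp f$.
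\end{proof}

\subsection{A local--global principle in codimension zero}

The next proof is a finite analogue of the linearization method of Dani and Margulis \cite{DM}.

\begin{prop}\label{prop:localglobal}
Every missed ball of width $b\ge2h_0$ contains a member of $\cE$.
\end{prop}

\begin{proof}
Write the ball as $K[0]$ and put $h=\lceil b/2\rceil$. Choose a unimodular $J^0\supseteq c(J)$ on $\Q_pJ$. The top Jordan component of $J$ provides $z\in c(J)$ with $\ord_pQ(z)\le1$ and $p^{-h}z\in J^\#$. For $0\le j\le h$ put
\begin{equation}\label{eq:Mj}
M_j=J^0\perp\langle p^je,p^{-j}f\rangle\in\cX,\qquad R_j=J^\#\cap p^{-j}J^0.
\end{equation}
Then $R_0=J^0$ and $R_h=J^\#$. Also $p^{-j}z\in R_j$, and $\eta_u$ fixes $M_j$ for $u\in R_j$. We prove the following by induction on $j$:
\begin{quote}
for each coset of $R_j$ in $J^\#$, there is $\Lambda\in\cE$ with $B(\Lambda,f)\subseteq p^2\Z_p$ such that $\Lambda\subseteq\eta_uM_0$ for all $u$ in the coset.
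\end{quote}
All $\eta_uM_0$ with $u\in J^\#$ contain $K[0]$, so they are missed. The case $j=0$ is Lemma \ref{lem:horocycle}, applied to $(\eta_uM_0,f,\eta_uz)$.

Assume the claim for some $j<h$, and let $\Lambda$ belong to a coset of $R_j$. The condition $\Lambda\subseteq\eta_uM_0$ says that, for $v\in\Lambda$, the coordinates of $\eta_{-u}v$ in $M_0$ are integral. These coordinates are polynomials of degree at most $2$ in $u$. The $f$-coordinate has quadratic part $-\frac12Q(u)B(v,f)$. Taking its second difference along $p^{-j}z$, we get
\[
\ord_pB(v,f)\ge\max(2,2j-1)\ge j+1.
\]
Hence $\Lambda\subseteq\eta_uM_{j+1}$ for $u$ in the coset.

Now fix a coset of $R_{j+1}$. The lattice $\eta_uM_{j+1}$ is constant on it, so at most $C$ lattices $\Lambda$ occur for its subcosets. One of them satisfies $\Lambda\subseteq\eta_uM_0$ for a proportion at least $1/C$ of the coset. Identify the coset with $\Z_p^{n-2}$. A polynomial of degree at most $2$ with a non-integral coefficient takes integral values on a proportion at most $2/p$, as one sees by rescaling and reducing modulo $p$. Since $p>2C$, all our polynomials have integral coefficients. This proves the claim for $j+1$.

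For $j=h$, the resulting $\Lambda$ pairs integrally with all $\eta_ue$, $u\in J^\#$. By \eqref{eq:span}, it lies in $K[0]$.
\end{proof}

Call $\Lambda\in\cE$ \emph{isolated} if there is no other $\Lambda'\in\cE$ such that $\Lambda+\Lambda'$ is integral of rank at most $n-3$. By Lemma \ref{lem:family}(1),
\begin{equation}\label{eq:isolated}
\begin{gathered}
\text{an integral lattice with at least three positive exponents}\\
\text{that contains an isolated member of $\cE$ contains no other member.}
\end{gathered}
\end{equation}

\begin{cor}\label{cor:reduce}
Let $\cE_0\subseteq\cE$ be a $\Gamma$-invariant set of isolated missed members, possibly empty, and let $b_0\ge2h_0$. Let $\cB$ be the set of missed balls of width at least $b_0$ containing no member of $\cE_0$. Then $\zeta_{L,p}+\Psi(\cB)$ is rational.
\end{cor}

\begin{proof}
The sum of two adjacent balls of width $b\ge2$ is integral and has three exponents at least $b-1$. So by Proposition \ref{prop:localglobal} and \eqref{eq:isolated}, a missed tube of width at least $b_0$ either contains a member of $\cE_0$ or has all its balls in $\cB$. Conversely, tubes of either kind are missed.

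Consider the lattices whose hull has width at least $b_0$ and contains a member of $\cE_0$. The hull is definable by Lemma \ref{lem:tubes}(4), and it lies in the center, which contains finitely many members of $\cE$. Hence Lemma \ref{lem:denef} applies to these lattices. It also applies to the set of all integral lattices. Missed lattices whose hull has width less than $b_0$ contribute a rational function by Proposition \ref{prop:fixed}. Now use \eqref{eq:first}.
\end{proof}

\subsection{Counting wide tubes}

\begin{lem}\label{lem:count}
Let $\cB$ be a $\Gamma$-invariant set of balls of width at least $2$, each containing a member of $\cE$ of rank at least $n-d$.
\begin{enumerate}
\item A tube of positive length and width $b\ge2N$ has at most $Cp^{N(d-2)}$ prolongations at a given end by $N$ balls of $\cB$.
\item A ball $K\in\cB$ with $\dim\overline K=r$ has at most $Cp^{d-r}$ adjacent balls in $\cB$ in each direction.
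\item The number of orbits of balls $K\in\cB$ with $i(K)=i$ is $O_{L,p}((i+1)^np^{(d-3)i})$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the notation \eqref{eq:Mj}. We claim that if $b\ge2N$, then in each coset of $J^0$ in $J^\#$ the proportion of $u$ with $\eta_uK[N]\in\cB$ is at most $Cp^{-N(n-d)}$.

All these balls lie in $\eta_uM_h=M_h$, so at most $C$ members $\Lambda$ are involved. Fix one, of rank $k\ge n-d$, and suppose that $\Lambda\subseteq\eta_{u_0}K[N]$. After applying $\eta_{-u_0}$ we may take $u_0=0$. Write $v\in\Lambda$ as $v_J+\alpha p^{b-N}e+\beta p^Nf$ with $v_J\in J$ and $\alpha,\beta\in\Z_p$. The map $v\mapsto v_J$ preserves $B$ modulo $p$, so its image is a unimodular sublattice of $J^0$ of rank $k$. If $u\in J^0$ and $\Lambda\subseteq\eta_uK[N]$, then
\[
0\equiv B(v,\eta_ue)\equiv B(v_J,u)\pmod{p^N}\qquad(v\in\Lambda).
\]
These conditions have density $p^{-Nk}$. This proves the claim.

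Part (1) now follows from Lemma \ref{lem:tubes}(3). For (2), choose a frame such that $p^{-b}f$ is not orthogonal to the given direction. That direction accounts for $p^{n-r}$ classes $u\in J^\#/pJ^\#$. Their union is a union of cosets of $J^0$, because $J^0\subseteq c(J)^\#$ has zero image in $\overline K$ when $b\ge2$. Apply the claim with $N=1$.

For (3), choose $M\in\cX$ containing $c(K)$ and a member $\Lambda\subseteq K$ of rank at least $n-d$. There are finitely many pairs $(M,\Lambda)$ modulo $\Gamma$. Write $K=\Lambda\perp K'$ and $M_p=\Lambda\perp M'$, with $M'$ of rank $m\le d$. Let $p^{c_1}\le\dots\le p^{c_m}$ be the elementary divisors of $K'$ in $M'$. Since $pM\subseteq c(K)\subseteq M$, the three largest $c_j$ differ by at most $1$. The number of sublattices with given elementary divisors is $O(p^{\sum_j(2j-m-1)c_j})$. The three largest coefficients in this exponent have mean $m-3$, and the others are smaller. As $\sum c_j=i$, the bound follows.
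\end{proof}

\section{Explicit obstructions and crossings for various lattices}\label{sec:examples}

\subsection{Sums of squares and lattices without roots}

\begin{prop}\label{prop:explicit}
Let $L=I_n$ with $n\ge9$, or let $L$ be as in Theorem \ref{thm:examples}(2). Its genus is a single proper spinor genus. Some $M$ in the genus contains a vector $v$ and a sublattice $\Lambda'$ of rank at most $n-4$, with $v\notin\Q\Lambda'$, such that a lattice isometric to $L$ that agrees with $M$ at $2$ contains neither $v$ nor $\Lambda'$.
\end{prop}

\begin{proof}
Each completion $L_q$ has a unimodular component of rank at least $4$. So its spinor norms include all units, which gives the first assertion.

For $I_n$ we use characteristic vectors, as in \cite{Elk}. Being characteristic is a condition at the prime $2$. In $I_n$ the shortest characteristic vectors are $(\pm1,\dots,\pm1)$. They have norm $n$, and their orthogonal complement $A_{n-1}$ does not contain $D_4$. Take $M=E_8\perp I_{n-8}$ and $v=(0;1,\dots,1)$, a characteristic vector of norm $n-8$. Let $v_0$ be a root of $E_8$. Then $v+2v_0$ is characteristic of norm $n$, and is orthogonal to a copy of $D_4\subseteq E_7\subseteq E_8$. Take $\Lambda'=\Z(v+2v_0)\perp D_4$, of rank $5$.

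In the second case, each $L_q$ represents $A_2$. For odd $q$ this holds for every unimodular lattice of rank at least $4$, and for $q=2$ it holds for every even one. So some $M$ in the genus contains two independent roots. Let $v$ be one, and let the other span $\Lambda'$.
\end{proof}

\subsection{Lattices of large rank}

\begin{prop}\label{prop:largerank}
Every positive definite lattice of sufficiently large rank has a crossing.
\end{prop}

\begin{proof}
All implied constants in this proof are absolute. Let $1=m_1\mid\dots\mid m_n$ be the invariant factors of a Gram matrix of $L$, and put
\[
t=m_{\lceil n/2\rceil},\qquad D=\prod_j\max(m_j/t,\,t/m_j).
\]
Then $m_n\mid D$. For $M$ in the genus, let $M^\flat$ be $M\cap tM^\#$ with the form $t^{-1}Q$. It is integral of determinant $D$ and satisfies $tM\subseteq M^\flat\subseteq M$. The map $M\mapsto M^\flat$ commutes with the adelic orthogonal group.

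\emph{The mass is large.} The ratio $m_{j+1}/m_j$ occurs to the power $j(n-j)$ in $\prod_{j<k}m_k/m_j$, and to the power $\min(j,n-j)$ in $D$. Hence $\prod_{j<k}(m_k/m_j)^{1/2}\ge D^{n/4}$. This is the product of the cross terms in the mass formula of \cite{CS}. The archimedean factor is $\exp(\frac14n^2\log n-O(n^2))$. At each prime $q\mid2D$ there are $O(1+\ord_qD)$ nontrivial diagonal factors, each bounded below. The remaining factors have product at least $2^{-O(n)}$. Finally, the genus consists of at most $8D$ proper spinor genera, of equal mass. So for large $n$,
\begin{equation}\label{eq:mass}
\operatorname{mass}(\spn(L))\ge n^{n^2/5}D^{n/4-O(1)}.
\end{equation}

\emph{Many lattices have short independent vectors.} The dual of $M^\flat$, with its form scaled by $D$, is integral of determinant $D^{n-1}$, and its discriminant group is killed by $D$. Its normalized Gauss sums modulo $k$ have absolute value at most $\min(1,2D/k)^{n/2}$. Thus its singular series is $O(D^2)$. By Siegel's formula \cite{Sie}, the genus average of the number of nonzero vectors of norm at most $y$ in $(M^\flat)^\#$ is
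\[
\ll\frac{\pi^{n/2}}{\Gamma(n/2)}\,D^{2-(n-1)/2}\sum_{1\le k\le Dy}k^{n/2-1}\ll D^{5/2}y^{n/2}.
\]
Take $y=(2D)^{-c/n}$ with $c$ a large absolute constant. The average is then below $1/(16D)$. So for at least half the mass of $\spn(L)$ there is no such vector. For these $M$, the transference theorem \cite{Ban} gives independent vectors $v_1,\dots,v_n\in M^\flat$ of norm at most $X=n^2/y$.

\emph{Without a crossing there are few such lattices.} Suppose that $L$ has no crossing. If all the spaces $\langle v_1,v_2,v_3,v_j\rangle$, $j\ge4$, were exceptional for $M$, they would lie in one maximal exceptional subspace. This is impossible, since they span $V$. So one of them is not exceptional. It follows that $M$ is equivalent to a lattice in $\SO_W(\A)L$, where $W$ is a rational $4$-dimensional subspace and $P=L^\flat\cap W$ has determinant $\Delta\le X^4$.

By reduction theory, $P$ has a basis of vectors of norm $O(X^4)$. An integral lattice of rank $n$ has at most $(1+2\sqrt Y)^n$ vectors of norm at most $Y$. So there are $X^{O(n)}$ choices of $W$. An element of $\SO_W(\A)$ that preserves $P$ and is trivial on $P/t\Delta P$ fixes $L$, since the projection of $t\Delta L$ to $W$ lies in $P$. The class number of $P$ is $(2\Delta)^{O(1)}$. Hence $\SO_W(\A)L$ meets at most $(DX)^{O(1)}$ classes.

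In total there are at most $n^{O(n)}D^{O(1)}$ such classes $M$. This contradicts \eqref{eq:mass} when $n$ is large, whatever the value of $D$.
\end{proof}

\section{Analytic properties of local zeta functions}\label{sec:analytic}

The following lemma prevents cancellation between poles. It is modeled on the bound of Kotani and Sunada \cite{KS} for the non-real eigenvalues of a non-backtracking matrix. See also \cite{BLM} for the underlying symmetry.

\begin{lem}\label{lem:positive}
Let $S,T$ be self-adjoint operators on a Euclidean space, with $-\beta\le T\le\alpha$ and $0\le\beta<\alpha$. Let $\lambda>\sqrt{\alpha\beta}\,\|S\|$. For every vector $\psi$, the rational function $R(x)=\sum_{\ell\ge0}\langle T(ST)^\ell\psi,\psi\rangle x^\ell$ has at most a simple pole at $1/\lambda$, and $\lim_{x\to1/\lambda}(1-\lambda x)R(x)\ge0$.
\end{lem}

\begin{proof}
The operator $A=ST$ is symmetric for the form $[\phi,\phi']=\langle T\phi,\phi'\rangle$. We have $T^2\le(\alpha-\beta)T+\alpha\beta$. If $A\phi=\lambda\phi$ and $\phi\ne0$, then
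\[
\lambda^2\|\phi\|^2\le\|S\|^2\|T\phi\|^2\le\|S\|^2\big((\alpha-\beta)[\phi,\phi]+\alpha\beta\|\phi\|^2\big),
\]
so $[\phi,\phi]>0$. The kernel and image of $A-\lambda$ are orthogonal for $[\ ,\ ]$. They therefore meet trivially, and the space is their direct sum. The limit is $[\phi,\phi]$, where $\phi$ is the component of $\psi$ in the kernel.
\end{proof}

\begin{prop}\label{prop:poles}
Let $p$ be admissible, let $\cB$ be as in Corollary \ref{cor:reduce}, and let $4\le d\le n-1$. Let $\Lambda,\Lambda'\subseteq V_p$ be unimodular, each being a member of $\cE$ or the completion of a $\Z$-sublattice of a member of $\cX$. Assume that:
\begin{enumerate}
\item every ball in $\cB$ contains a member of $\cE$ of rank at least $n-d$;
\item $\Lambda$ has rank $n-d$, $\Lambda\not\subseteq\Lambda'$, and $\Lambda+\Lambda'$ is unimodular of rank at most $n-3$;
\item every ball of width at least $b_0$ containing $\Lambda$ or $\Lambda'$ lies in $\cB$.
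\end{enumerate}
Then $\zeta_{L,p}$ has poles accumulating at $d-2$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:reduce}, it suffices to study $\Psi(\cB)$ on the disc $|x|<p^{2-d}$. Divide $\cB$ into sets $\cC$ according to $\Z_p$-isometry class. There are finitely many of each width. Summing \eqref{eq:decomp} gives
\begin{equation}\label{eq:total}
\Psi(\cB)=\frac12\sum_\nu w_\nu\sum_\cC\Psi_{\cC,\nu}+\sum_ww\sum_\cC H_{\cC,w},
\end{equation}
where the sums over $\nu$ and $w$ are finite.

\emph{Step 1: continuation.} A tube of length $\ell$ reversed by a given $\sigma$ is determined by one half of it. By Lemma \ref{lem:count}(1), the number of these through a given middle ball is $O((Cp^{d-2})^{\ell/2})$. This is $O(p^{(d-2)\ell})$ since $p$ is large. Together with Lemma \ref{lem:count}(3), this shows that each $\sum_\cC H_{\cC,w}$ is holomorphic on the disc.

By the same two estimates, for each $N\ge1$,
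\begin{equation}\label{eq:tail}
\sum_{\cC\text{ of width}\,\ge\,2N}\Psi_{\cC,\nu}(x)\quad\text{converges absolutely for }|x|<C^{-1/N}p^{2-d}.
\end{equation}
The remaining terms are finitely many rational functions. Letting $N\to\infty$ shows that $\Psi(\cB)$ is meromorphic on the disc.

\emph{Step 2: no cancellation.} Fix $\cC$, and let $r\ge3$ be the dimension of its top spaces. By Lemma \ref{lem:count}(2), $\|S\|\le Cp^{d-r}$. In a nondegenerate $r$-dimensional space over $\mathbb F_p$, an isotropic line is non-orthogonal to exactly $p^{r-2}$ isotropic lines and orthogonal to at most $3p^{r-3}$. The non-orthogonality matrix is the all-ones matrix minus the orthogonality matrix, so its spectrum lies in $[-3p^{r-3},p^{r-2}]$. The operator $T$ acts by principal submatrices of this matrix, so it obeys the same bounds. Since $p>3C^2$,
\[
\sqrt{3p^{2r-5}}\cdot Cp^{d-r}<p^{d-2}.
\]
Lemma \ref{lem:positive} therefore applies to \eqref{eq:psi} at every real $x_0\in(0,p^{2-d})$. Any pole of $\Psi_{\cC,\nu}$ at $x_0$ has principal part $c/(1-x/x_0)$ with $c>0$.

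If $\nu>0$, such a pole satisfies $x_0\ge p^{2-\nu}$ by Proposition \ref{prop:fixed}, and so $w_\nu(x_0)\ge0$. Also $w_0=1$, and $w_n(x_0)>0$ for $x_0>p^{2-n}$. Consequently, apart from the finitely many poles of the weights, every pole of any $\Psi_{\cC,n}$ in $(p^{2-n},p^{2-d})$ is a pole of \eqref{eq:total}.

\emph{Step 3: existence of poles.} Choose $M\in\cX$ containing $\Lambda+\Lambda'$. Write $M_p=M'\perp M''$, with $M''$ ternary and $\Lambda+\Lambda'\subseteq M'$. For $2N\ge b_0$, the lattice $K_N=M'\perp p^NM''$ is a ball in $\cB$ of width $2N$, with $r=3$. Let $\cC_N$ be the set $\cC$ containing it. Consider the directed graph of $A=ST$ on the states over $\cC_N$ with $\sigma=1$. We show that its finite quotient by $\Gamma$ has spectral radius greater than $p^{d-2}$.

Let $\Lambda_1$ be one of $\Lambda$, $\Lambda'$ and $\Lambda+\Lambda'$, and let $k$ be its rank. It splits off from every tube containing it. Applying Lemma \ref{lem:tubes} in $\Lambda_1^\perp$ and using (3), we see that the states whose ball contains $\Lambda_1$ span a subgraph with all in-degrees and out-degrees equal to $p^{n-k-2}$.

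A ball contains finitely many $\Gamma$-translates of $\Lambda$ and of $\Lambda'$. So the subgraphs for $\Lambda$ and $\Lambda'$ are finite modulo the respective stabilizers. On each of these quotients, mass is a positive stationary measure for the random walk. Hence every edge of either subgraph lies on a closed walk modulo $\Gamma$.

Fix a state $\xi$ over $K_N$, and let $\Sigma$ be its strongly connected component modulo $\Gamma$. Edges in translates of the two subgraphs cannot leave $\Sigma$. Let $A_\Sigma$ be the adjacency matrix of $\Sigma$, and let $\phi$ be the indicator function of the states in $\Sigma$ whose ball contains a translate of $\Lambda$. Then
\[
A_\Sigma\phi\ge p^{d-2}\phi.
\]
The inequality is strict somewhere. If $\phi$ vanishes at some state, then some edge enters its support from outside. If $\phi=1$ throughout, we use that $\Lambda+\Lambda'$ has larger rank than $\Lambda'$. Comparing degrees, $\xi$ has an edge in the subgraph for $\Lambda'$ besides its $p^{d-2}$ edges in the subgraph for $\Lambda$. Pairing the inequality with a positive left Perron eigenvector shows that the spectral radius exceeds $p^{d-2}$.

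On these states $T1=p\cdot1$, so the coefficient of $x^{i(\cC_N)+\ell}$ in $\Psi_{\cC_N,n}$ is at least $p^{-1}\langle A^\ell1,1\rangle$. With \eqref{eq:tail}, the radius of convergence $x_N$ of this series satisfies
\[
C^{-1/N}p^{2-d}\le x_N<p^{2-d}.
\]
The series is rational with nonnegative coefficients, so it has a pole at $x_N$ by Pringsheim's theorem. By Step 2, $x_N$ is a pole of $\Psi(\cB)$ for all large $N$. These poles tend to $p^{2-d}$ from below, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Take $F$ from Lemma \ref{lem:family}, and let $p$ be large and split completely in $F$. All members of $\cE$ are missed, and the non-isolated members are exactly those coming from crossings. Apply Corollary \ref{cor:reduce} with $\cE_0$ the set of all isolated members.

If there is no crossing, then $\cB$ is empty by Proposition \ref{prop:localglobal}, and $\zeta_{L,p}$ is rational. Otherwise, choose a crossing $(W,W')$ with $\dim W=d$. Then $4\le d\le n-1$, and we may assume that the crossing belongs to some $M\in\cX$. Put $\Lambda=M_p\cap W^\perp$ and $\Lambda'=M_p\cap W'^\perp$. In Proposition \ref{prop:poles}, condition (1) follows from Proposition \ref{prop:localglobal} and the definition of $d$. Condition (2) follows from maximality and Lemma \ref{lem:family}, and condition (3) from \eqref{eq:isolated}.
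\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Combine Proposition \ref{prop:largerank}, Theorem \ref{thm:criterion} and the Chebotarev density theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
For $n\le8$ the genus of $I_n$ is a single proper class, so Lemma \ref{lem:denef} applies. In all remaining cases the genus is a single proper spinor genus, and every large prime is admissible.

For $I_n$ with $n\ge9$, and in part (2), take $M,v,\Lambda'$ from Proposition \ref{prop:explicit}, with $M\in\cX$. For large $p$, the lattices $\Z_pv$, $\Lambda'_p$ and their sum are unimodular, and the first two are missed. Proposition \ref{prop:poles} applies with $\cE_0=\emptyset$ and $d=n-1$, its condition (1) being Proposition \ref{prop:localglobal}.

In part (3), every member of $\cE$ is isolated, because its rank is at least $1$ and $n-3\le1$. Let $\cE_0$ be the set of missed members. There are finitely many orbits of pairs $(M,\Lambda)$ with $\Lambda\in\cE$ and $\Lambda\subseteq M\in\cX$. So there is $j$ such that, for all these pairs with $\Lambda\notin\cE_0$, the lattice $\Lambda+p^jM_p$ is not missed.

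A ball of positive width $b$ containing $\Lambda$ has the form $\Lambda\perp K'$, with $K'$ ternary and $p^b$-modular. It therefore lies in $\Lambda+p^{\lfloor b/2\rfloor}M_p$ for some $M\in\cX$ containing $\Lambda$. If $b\ge2j$ and $\Lambda\notin\cE_0$, it is not missed. By Proposition \ref{prop:localglobal}, $\cB$ is empty for large $b_0$, and Corollary \ref{cor:reduce} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Are} L. Arenas-Carmona, \emph{Eichler orders, trees and representation fields}, Int. J. Number Theory \textbf{9} (2013).
\bibitem{Ban} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.
\bibitem{BT} G. Bhowmik and M. Tsuzuki, \emph{Counting lattices with local Hecke series}, arXiv:2512.24690.
\bibitem{BLM} C. Bordenave, M. Lelarge and L. Massouli\'e, \emph{Non-backtracking spectrum of random graphs: community detection and non-regular Ramanujan graphs}, arXiv:1501.06087.
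\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Low-dimensional lattices. IV. The mass formula}, Proc. Roy. Soc. London Ser. A \textbf{419} (1988), 259--286.
\bibitem{DM} S. G. Dani and G. A. Margulis, \emph{Limit distributions of orbits of unipotent flows and values of quadratic forms}, Adv. Soviet Math. \textbf{16} (1993), 91--137.
\bibitem{Den} J. Denef, \emph{The rationality of the Poincar\'e series associated to the $p$-adic points on a variety}, Invent. Math. \textbf{77} (1984), 1--23.
\bibitem{ELMW} M. Einsiedler, E. Lindenstrauss, A. Mohammadi and A. Wieser, \emph{Effective equidistribution of semisimple adelic periods and representations of quadratic forms}, arXiv:2503.21068.
\bibitem{Elk} N. D. Elkies, \emph{A characterization of the $\Z^n$ lattice}, Math. Res. Lett. \textbf{2} (1995), 321--326.
\bibitem{EV} J. Ellenberg and A. Venkatesh, \emph{Local-global principles for representations of quadratic forms}, Invent. Math. \textbf{171} (2008), 257--279.
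\bibitem{GSS} F. J. Grunewald, D. Segal and G. C. Smith, \emph{Subgroups of finite index in nilpotent groups}, Invent. Math. \textbf{93} (1988), 185--223.
\bibitem{HMR} E. Hrushovski, B. Martin and S. Rideau, \emph{Definable equivalence relations and zeta functions of groups}, with an appendix by R. Cluckers, J. Eur. Math. Soc. \textbf{20} (2018), 2467--2537.
\bibitem{KLL} D. Kim, S. H. Lee and S. Lee, \emph{Zeta functions enumerating subforms of quadratic forms}, arXiv preprint, September 2024.
\bibitem{KS} M. Kotani and T. Sunada, \emph{Zeta functions of finite graphs}, J. Math. Sci. Univ. Tokyo \textbf{7} (2000), 7--25.
\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem{Rat} M. Ratner, \emph{Raghunathan's conjectures for Cartesian products of real and $p$-adic Lie groups}, Duke Math. J. \textbf{77} (1995), 275--382.
\bibitem{SV} J. Shen and C. Voll, \emph{Symplectic lattice counting and zeta functions of higher Heisenberg groups}, arXiv:2605.23003.
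\bibitem{Sie} C. L. Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen}, Ann. of Math. \textbf{36} (1935), 527--606.
\bibitem{Tom} G. Tomanov, \emph{Orbits on homogeneous spaces of arithmetic origin and approximations}, Adv. Stud. Pure Math. \textbf{26} (2000), 265--297.
\bibitem{Wat} G. L. Watson, \emph{Transformations of a quadratic form which do not increase the class-number}, Proc. London Math. Soc. (3) \textbf{12} (1962), 577--587.
\end{thebibliography}

\end{document}
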